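# Vortex binding and a finite-temperature phase transition in the triangular transverse-field Ising antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nearest-neighbour Ising antiferromagnet on the triangular lattice has a phase transition at nonzero temperature in every sufficiently weak transverse field. There is a constant $c_0>0$ such that the magnet is not paramagnetic for $0<\Gamma\le c_0J$ and $0<T\le c_0\Gamma$, so its transition temperature is at least linear in the field. Unless lattice rotation symmetry is spontaneously broken, the vortices in this region are bound into neutral clusters and the phase of the three-sublattice order parameter is coherent on all large scales. The state is then either clock ordered or critical. The proof combines an infrared bound, a stiffness estimate and a recursion of Kosterlitz–Thouless type. It needs no microscopic $U(1)$ symmetry.

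## I. INTRODUCTION

Frustration can leave a magnet with so many classical ground states that only fluctuations are able to order it. The standard example is the triangular Ising antiferromagnet, which has no transition at any temperature $T>0$ [1]. A transverse field $\Gamma$ is expected to select three-sublattice order from its ground states [2].

Isakov and Moessner [3] determined the resulting phase diagram by quantum Monte Carlo. They found a clock-ordered phase, separated from the paramagnet by a Kosterlitz–Thouless (KT) phase. For weak fields they placed the two boundaries at $T/\Gamma\approx0.41$ and $0.86$. Later simulations [4], a quantum annealer [5] and studies of TmMgGaO$_4$ [6] support this picture.

We know of no proof, however, that the model has any transition at $T>0$. The Fröhlich–Spencer proof of the KT transition [7] uses duality for models with an explicit abelian symmetry. Here the $XY$ symmetry is emergent, and the Hamiltonian contains no stiffness. Crystalline order in quantum dimer models has been proved in the presence of a potential that favours it [8]. Exact ordered ground states have recently been found for a projected model with a fine-tuned $XY$ exchange [9]. Neither result covers the pure transverse-field model, whose weak-field limit has no small parameter.

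Here we prove that this model is not paramagnetic anywhere in a wedge
$$0<\Gamma\le c_0J,\qquad 0<T\le c_0\Gamma .$$
We also establish the mechanism: quantum fluctuations generate a large stiffness, which binds the vortices on every scale. Section V gives the precise statements. They concern the union of the two low-temperature phases of Ref. [3], and we do not locate the boundary between them.

Several ingredients come from earlier work. We use the height mapping of Ref. [10] and chessboard estimates [11]. Our infrared bound rests on the forward–backward martingale idea of Lyons and Zheng [12]. Related uses of reflection positivity are the sliding-scale infrared bound [13] and a recent analysis of Lipschitz heights on the triangular lattice [14]. The removal of isolated clusters scale by scale comes from the theory of error correction [15]. That bounded fluctuations force broken translation symmetry is an idea of Ref. [16].

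## II. MODEL

The Hamiltonian is
$$H=J\sum_{\langle xx'\rangle}\sigma^z_x\sigma^z_{x'}-\Gamma\sum_x\sigma^x_x
=2J\sum_\Delta\nu_\Delta-\Gamma\sum_x\sigma^x_x+\text{const}.\tag{1}$$
Here $\nu_\Delta=1$ if the three spins of the elementary triangle $\Delta$ are equal, and $\nu_\Delta=0$ otherwise. A triangle with $\nu_\Delta=1$ is a *defect*. We set $\Gamma=1$ until Sec. V.

Let $e_1=(1,0)$, and let $e_2,e_3$ be its successive rotations by $120^\circ$. The second-neighbour vectors are $n_i=e_{i+1}-e_{i+2}$, with indices modulo 3. The integer coordinates $y_i(x)=\frac23x\cdot n_i$ label the three families of lattice *rows*. They sum to zero, and $y_i(n_i)=2$, $y_j(n_i)=-1$ for $j\ne i$.

We use the distance $|x|=\max_i|y_i(x)|$, with hexagonal balls $B(z,R)$. The letter $C$ denotes numerical constants, independent of $\beta$, $J$ and all length scales. Any other dependence is shown by a subscript.

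### A. Mapping to world lines

In the imaginary-time representation each site carries a $\beta$-periodic path $\sigma_x(\tau)=\pm1$. A path with ordered flip times $\tau_1<\dots<\tau_n$ has a priori weight $d\tau_1\cdots d\tau_n$. The interaction weight is $\exp(-2J\int_0^\beta\sum_\Delta\nu_\Delta\,d\tau)$. This is a two-dimensional classical system with bounded nearest-neighbour interactions. Its spins at $\tau=0$ have the $\sigma^z$ correlations of the quantum model.

We call the system *paramagnetic* if it has a unique Gibbs state and this state clusters exponentially. The latter means that functions bounded by 1, supported on sets $A,A'$ at distance $d$, have covariance at most $\text{const}\cdot|A||A'|e^{-d/\xi}$ for some finite $\xi$. Dobrushin's criterion gives this for $T\ge CJ$ [17].

We take the thermodynamic limit on infinite cylinders, identifying $x$ with $x+Le_1$. A cylinder is one-dimensional, so it has a unique Gibbs state, the limit of the states on long tori [17]. Its rows form a Markov chain. By uniqueness the state is invariant under translations, spin reversal and the reflection $\theta$ in any row $y_1=k$. Given that row, the two halves are therefore independent and have mirror-image distributions. In particular, reflection positivity holds: $\langle\Phi\,\theta\Phi\rangle\ge0$ for real functions $\Phi$ of one half.

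Let $\mu$ be any limit point as $L\to\infty$. Local marginals have densities bounded uniformly in $L$, so limit points exist, with convergence on all bounded local functions. They are Gibbs states.

If $\mu$ is not invariant under rotation by $120^\circ$, the Gibbs state is not unique and the system is not paramagnetic. *In Secs. III and IV we therefore assume that $\mu$ is rotation invariant.* Inequalities derived on cylinders then hold in $\mu$ for all three families of rows.

### B. Heights and vortices

Define an antisymmetric function on oriented bonds by
$$\alpha(x\to x+e_j)=-\tfrac12(1+3\sigma_x\sigma_{x+e_j}).\tag{2}$$
Its counterclockwise circulation is $-6$ around a defect pointing up, $+6$ around one pointing down, and zero around other triangles. Thus $\alpha$ is locally the gradient of a height, and the defects are vortices. With $Q=(4\pi/3,0)$, the variable $\psi_x=\sigma_xe^{iQ\cdot x}$ satisfies
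$$\psi_{x'}/\psi_x=e^{i\pi\alpha(x\to x')/3}.\tag{3}$$

By a *bond field* we mean any real antisymmetric function $\gamma$ on oriented bonds that is computed from the world lines by a rule commuting with translations and row reflections. An example is $\alpha$ at any fixed time. The increment of $\gamma$ over the step $n_i$ through a site $c$ is
$$D_i(c;\gamma)=\gamma(c\to c+e_{i+1})-\gamma(c\to c+e_{i+2}).\tag{4}$$
The field has *range* $r$ if these increments depend only on $B(c,r)$. Two properties will be essential: $D_i(c)$ is odd under reflection in the $i$-row through $c$, and $D_1+D_2+D_3=0$.

## III. METHOD

### A. Chessboard norms

Let $F\ge0$ be a bounded local function in a closed strip $S$ between two parallel rows. Tile the plane by successive mirror images of $S$, and let $F^{(n)}$ be the product of $n$ consecutive images of $F$. Define
$$[F]_S=\limsup_{n\to\infty}\langle F^{(n)}\rangle^{1/n}.$$
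We identify events with their indicators. For parallel strips with disjoint interiors, the chessboard estimate [11] reads
$$\Big\langle\prod_jF_j\Big\rangle\le\prod_j[F_j]_{S_j}.\tag{5}$$

We recall its proof in infinite volume. Let $S$ lie between rows $k<k'$. For a bounded local $\Phi$ above row $k'$, put $|\Phi|_{k'}^2=\langle\Phi\,\theta_{k'}\Phi\rangle$. Let $a_n$ be the corresponding expectation with $2n$ images of $F$ inserted between $\Phi$ and its mirror image. Cauchy–Schwarz gives $a_n^2\le a_0a_{2n}$, and iteration gives $a_1\le a_0[F]_S^2$. That is, $|F\Phi|_k\le[F]_S|\Phi|_{k'}$. Applying this strip by strip proves (5).

By (5), the limsup is also the supremum over $n$. With this definition everything extends to unbounded $F$ by monotone convergence. Expanding $F^{(n)}$ and using (5) shows that $[\,\cdot\,]_S$ is subadditive, also under integration over a parameter, and that it decreases when $S$ is enlarged. It is monotone and homogeneous, and it obeys $\langle F\rangle\le[F]_S$ and $[FF']_S^2\le[F^2]_S[F'^2]_S$.

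For a ball $B$, let $S_i(B)$ be the smallest strip of $i$-rows containing it, and set $[F]_B=\max_i[F]_{S_i(B)}$. For strips or balls we write $\|X\|_p=[\,|X|^p]^{1/p}$. These norms obey the inequalities of Minkowski and Markov.

Having three families of rows gives two further inequalities. First, if $F$ depends only on $B=B(z,R)$, then
$$[F]_{S_j(B)}\le[F^2]_{S_i(B)}^{1/2}.\tag{6}$$
For $j=i$ this is Cauchy–Schwarz. For $j\ne i$, separate the even and odd images in $F^{(2n)}$ by Cauchy–Schwarz. The two factors are equal by symmetry. The even images are translates by multiples of $2Rn_j$, so they lie in $i$-strips with disjoint interiors, and (5) applies.

Second, let $F,F'$ depend on $B(z,\rho)$ and $B(z',\rho)$, both contained in $B(z_0,R)$, with $|z-z'|\ge4\rho$. Then
$$[FF']_{B(z_0,2R)}\le[F]_{B(z,\rho)}\,[F']_{B(z',\rho)}.\tag{7}$$
To see this, consider reflections in $i$-rows. If $|y_i(z-z')|\ge2\rho$, use (5) directly. Otherwise both other coordinates of $z-z'$ are at least $2\rho$ in modulus, and the same holds in every image. The images of $B(z_0,R)$ are spaced by $2R$ in these coordinates. Hence (5), used in a direction $j\ne i$, gives (7).

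### B. An infrared bound

Let $k_1<k_2<\cdots$ be finitely many parallel rows, at least $r$ apart. Suppose the local function $A_j$ is odd under reflection in row $k_j$ and depends only on rows within distance $r$ of it. Then
$$\Big\langle\exp\sum_j(A_j-A_j^2)\Big\rangle\le1.\tag{8}$$

It suffices to show this on a cylinder. The function $F_j=1+\tanh2A_j$ satisfies $F_j\ge e^{2A_j-2A_j^2}$. By oddness it has conditional mean 1 given row $k_j$. Let $G_j$ be its conditional mean given all rows up to $k_j$. By the Markov property, $G_j$ depends only on rows $k_j-r,\dots,k_j$.

Successive conditioning, starting with the largest $j$, gives $\langle\prod F_j/G_j\rangle=1$. Conditioning in the opposite direction, starting with the smallest $j$, gives $\langle\prod G_j\rangle=1$. Cauchy–Schwarz yields $\langle\prod F_j^{1/2}\rangle\le1$, which implies (8).

Now let the $r$-neighbourhoods of these rows lie in a strip $S$, and put $X=\sum A_j$. Applying (8) to $\pm\lambda A_j$ and their mirror images gives
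$$\Big[\exp\Big(\pm\lambda X-\lambda^2\sum A_j^2\Big)\Big]_S\le1 .$$
Write $\lambda|X|\le(\lambda|X|-\lambda^2\sum A_j^2)_++\lambda^2\sum A_j^2$ and use $(a_+)^p\le p!\,e^a$. For integers $1\le p\le16$ this gives
$$\|X\|_{p,S}\le C/\lambda+\lambda\sum_j\|A_j\|_{2p,S}^2 .$$
We optimise over $\lambda$. Distinct rows with arbitrary spacing can be split into $r$ residue classes, so in general
$$\Big\|\sum_jA_j\Big\|_{p,S}\le C\sqrt r\,\Big(\sum_j\|A_j\|_{2p,S}^2\Big)^{1/2}.\tag{9}$$

Consider a bond field of range $r$ and real coefficients $f(c)$ with Euclidean norm $|f|_2$. Suppose $B\supset B(c,r)$ for all $c$ in the support of $f$. Our infrared bound is
$$\Big\|\sum_cf(c)D_i(c)\Big\|_{2,B}\le Cr\,|f|_2\max_{c\in\operatorname{supp}f,\;j}\|D_j(c)\|_{32,B}.\tag{10}$$

For the proof take $i=1$, and let $A_k$ be the contribution of the row $y_1=k$. In it substitute $D_1=-D_2-D_3$. The sites of this row lie on distinct 2-rows and on distinct 3-rows. Thus (9) with $p=16$ bounds the two resulting sums in $S_2(B)$ and $S_3(B)$ respectively. By (6),
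$$\|A_k\|_{8,S_1(B)}\le C\sqrt r\,\Big(\sum_{y_1(c)=k}f(c)^2\Big)^{1/2}\max_{c,j}\|D_j(c)\|_{32,B}.$$
Each $A_k$ is odd under reflection in its own row. Applying (9) with $p=4$, and then (6), proves (10).

### C. Spin flips and defects

We observe the world lines in a window $[0,b]$, where $1\le b\le\beta$. Keeping $b$ fixed will make our estimates uniform as $T\to0$.

*Number of flips.* On a torus, the joint density of flips at given space-time points is a time-ordered correlation of operators $\sigma^x$. By Hölder's inequality for traces it is at most 1. For a set $W$ of interior sites of $B$, the mirror images of $W$ are disjoint. Hence, for any time interval of length $t$,
$$[\,\text{at least }k\text{ flips in }W\text{ during the interval}\,]_B\le(|W|t)^k/k!.\tag{11}$$

*Motion of the height.* Let $s_x=-\sigma_x\sum_j\sigma_{x+e_j}$. Let $g_x(\tau)$ be the sum of the values of $s_x$ just before each flip of $x$ in $[0,\tau]$. If no defect touches $x$ before or after a flip, the six neighbours of $x$ alternate. By (2), the flip then changes the height at $x$ by $s_x$. For real $\kappa$ supported in the interior of $B$, and $\tau\le b$, we have
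$$\Big\|\sum_x\kappa_xg_x(\tau)\Big\|_{2,B}\le C\sqrt b\,|\kappa|_2.\tag{12}$$

Indeed, on a torus
$$\big\langle e^{\sum\kappa_xg_x(\tau)}\big\rangle=\frac{\operatorname{Tr}e^{-(\beta-\tau)H}e^{-\tau(H-O)}}{\operatorname{Tr}e^{-\beta H}},\qquad O=\sum_x\sigma^x_x(e^{\kappa_xs_x}-1).$$
Since $s_x$ anticommutes with $\sigma_x^x$, the Hermitian part of $O$ is $\sum_x\sigma^x_x(\cosh\kappa_xs_x-1)$. If all $|\kappa_x|\le1$, its norm is at most $10|\kappa|_2^2$, so $\|e^{tO}\|\le e^{10t|\kappa|_2^2}$ for $t\ge0$. The Trotter formula and Hölder's inequality bound the expectation by $e^{10b|\kappa|_2^2}$. Normalising $|\kappa|_2=b^{-1/2}$ and including the mirror images of $\kappa$, we obtain $[e^{\pm\sum\kappa_xg_x}]_B\le e^{10}$. This implies (12).

*Rarity of defects.* For a finite set $\mathcal T$ of triangles, let $E_{\mathcal T}$ be the event that each is a defect at some time in $[0,b]$. We claim that
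$$\mu(E_{\mathcal T})\le\delta^{|\mathcal T|},\qquad\delta=\delta(b,J)\to0\ \text{ as }J\to\infty,\tag{13}$$
uniformly in $\beta\ge b$.

Consider first the finite system consisting of the vertices $U$ of $\mathcal T$, with only the interactions $2J\nu_\Delta$, $\Delta\in\mathcal T$. Its partition function obeys $Z(\beta)\ge1$, since a defect-free spin configuration has zero mean energy. Log-convexity gives $Z(\beta-b)\le2^{|U|}Z(\beta)$. The probability of $E_{\mathcal T}$ is therefore at most $2^{|U|}$ times the norm of the propagator over $[0,b]$ restricted to this event.

Bound that norm by the sum of the matrix elements, which equals
$$(2e^b)^{|U|}\,\mathbb E_0\Big(E_{\mathcal T}\,e^{-2J\int_0^b\sum_{\Delta\in\mathcal T}\nu_\Delta\,d\tau}\Big).$$
Under $\mathbb E_0$ the spins start uniformly and flip independently at rate 1. The set $\mathcal T$ contains at least $|\mathcal T|/13$ vertex-disjoint triangles, and we discard the others. Each retained triangle contributes an independent factor $\omega(b,J)$, which tends to zero by dominated convergence. This gives (13) for the finite system, with $\delta=(4e^b)^3\omega^{1/13}$.

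Let $\partial\mathcal T$ be the set of bonds between $\mathcal T$ and its complement. At most $12|\partial\mathcal T|$ further triangles touch $U$. The Gibbs property therefore gives, for all $\mathcal T$,
$$\mu(E_{\mathcal T})\le\delta^{|\mathcal T|}e^{a|\partial\mathcal T|}\tag{14}$$
with $a=24\beta J$.

It remains to remove the boundary term. Choose a family of rows containing at least a third of $\partial\mathcal T$, and apply (5) to the strips of unit width between them. When the triangles in one strip are reflected repeatedly, their boundary along these rows disappears, except at the two ends. Applying (14) to the reflected sets thus proves (14) with $a$ replaced by $2a/3$. Iteration gives (13).

Let $\mathcal D_B$ be the event that a defect appears in $B$ during $[0,b]$. By (13) and subadditivity, $[\mathcal D_B]_B\le C|B|\delta$.

## IV. SCALING ANALYSIS

### A. Stiffness from quantum fluctuations

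Let $\bar\alpha$ be the average of $\alpha$ over $[0,b]$. We show that *for every $\varepsilon>0$ there are $b,R,J_0$ such that*
$$\|D_i(c;\bar\alpha)\|_{32,B(c,R)}\le\varepsilon\qquad(\beta\ge b,\ J\ge J_0).\tag{15}$$
The idea is that the tunnelling of spins on a row measures the configuration on both sides of it. Given the row, the two sides are independent, and this forces their time averages to agree.

Since $|D_i|\le3$, it suffices to make $[\,|D_i(c;\bar\alpha)|\,]_B$ small. Take $i=1$, $c=0$ and $x_j=je_1$. Let $M$ be a multiple of 3 and $B=B(0,2M)$. At any time,
$$D_1(0;\alpha)=-3(u-\theta u),$$
where $u$ is the indicator of $\sigma_{e_2}=\sigma_0$ and $\theta$ is reflection in row 0.

For $1\le m\le M$, let $\chi_m$ indicate that the spins at $x_{-1},\dots,x_{m-1}$ alternate while those at $x_{m-1},x_m$ agree. Suppose $B$ has no defect. If the spins at $x_{-1},x_0$ agree, then $u=\theta u=0$. Consequently
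$$D_1(0;\alpha)=-3\sum_{m=1}^M\chi_m(u-\theta u),\tag{16}$$
unless the spins at $x_0,\dots,x_M$ all alternate.

*Long alternating runs.* In that exceptional case the height rises by $M$ from $x_0$ to $x_M$. Since $3e_1=n_3-n_2$, this rise is a sum of $M/3$ increments $D_3$ minus $M/3$ increments $D_2$. By (10), that expression has norm $\|\cdot\|_{2,B}\le C\sqrt M$. At any fixed time, a defect-free exception therefore has chessboard norm at most $C/M$.

*Excursions.* Fix $m$, and start from a configuration with $\chi_m=1$ and no defect touching $x_0,\dots,x_{M-1}$. An *excursion* is the sequence of $2m$ flips
$$x_{m-1},\dots,x_0,\ x_0,\dots,x_{m-1}.$$
With all other spins fixed, it avoids defects if and only if $u=\theta u=1$.

To check this, suppose $u=1$. The triangles $(x_j+e_2,\,x_j,\,x_{j+1}+e_2)$ successively force the spins at $x_0+e_2,\dots,x_m+e_2$ to alternate. The same holds below the row if $\theta u=1$. Each spin of the excursion then has alternating neighbours when its turn comes. If instead $u=0$, flipping $x_0$ creates the defect $(x_{-1},x_0,e_2)$. The case $\theta u=0$ is its mirror image.

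Divide the window into $N$ slots of length $t\le1$, so that $b=Nt$. Let $W$ consist of $x_0,\dots,x_{M-1}$ and their neighbours, and let $W^+$ be its part on or above row 0. For a constant $K$, let $\mathcal G$ be the event that:

1. no triangle above row 0 that touches $x_0,\dots,x_{M-1}$ is a defect during $[0,b]$;
2. for each $1\le k\le2M+1$, at most $KNt^k$ slots contain $k$ or more flips in $W^+$.

This event depends only on rows 0 and 1. By (11) and Markov's inequality,
$$[\mathcal G^c]_B\le[\mathcal D_B]_B+C_M/K .$$

Let $v\in\{0,1\}^N$ list the values of $\chi_mu$ at the starts of the slots. Write $\bar v$ for its mean and $v\cdot v'=N^{-1}\sum_sv_sv'_s$. Let $Y$ count the slots that start with $\chi_m=1$ and in which the flips on the row-0 sites of $W$ form exactly one excursion. Thus $Y$ depends on row 0 alone. We now show that it measures $v\cdot\theta v$.

Call a slot *plain* if it starts with $\chi_m=1$ and its flips in $W$ are either absent or exactly one excursion. Let $Y_0$ count the excursions in plain slots, and let $N_0$ count the plain slots with $v_s=\theta v_s=1$.

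Condition on the absence of defects touching $x_0,\dots,x_{M-1}$ during the window, and on the configuration with these $Y_0$ excursions erased. An allowed excursion costs no energy and has a priori weight $t^{2m}/(2m)!$. Hence $Y_0$ is binomial, with $N_0$ trials and success probability $q$, where
$$q/(1-q)=t^{2m}/(2m)!.$$
On $\mathcal G\cap\theta\mathcal G$, condition 2 gives
$$0\le Y-Y_0\le2KNt^{2m+1},\qquad0\le N\,v\cdot\theta v-N_0\le2KNt .$$
Therefore, on this event,
$$\Big|v\cdot\theta v-\frac Y{qN}\Big|\le C_MKt+\frac{|Y_0-qN_0|}{qN}.\tag{17}$$

*Comparing the two sides.* Let $v,v'$ be independent and identically distributed vectors, with covariance operator $\Sigma$ for the scalar product above. For any constant $y$,
$$\mathbb E(v\cdot v'-y)^2\ge\operatorname{Var}(v\cdot v')\ge\operatorname{Tr}\Sigma^2\ge(\operatorname{Var}\bar v)^2=\tfrac14\big(\mathbb E(\bar v-\bar v')^2\big)^2.\tag{18}$$

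We use this to bound the chessboard norm of $F=\mathcal G\,\theta\mathcal G\,(\bar v-\theta\bar v)^2$ in the strip $S$ between rows $-1$ and $1$. On a cylinder, the Markov property expresses $\langle F^{(n)}\rangle$ as a matrix element of the $n$th power of a symmetric transfer operator with nonnegative kernel. The norm of this operator is
$$\sup_\Phi\langle\Phi\,\theta\Phi\,F\rangle ,$$
where $\Phi\ge0$ is a function of row 1 with $\langle\Phi^2\rangle=1$.

Reweight the cylinder state by $\Phi\mathcal G\,\theta(\Phi\mathcal G)$. The total mass is at most 1, and $v,\theta v$ remain independent and identically distributed given row 0. We may thus apply (18) conditionally on row 0, with $y=Y/(qN)$. Cauchy–Schwarz and (17) give
$$\langle\Phi\,\theta\Phi\,F\rangle\le2\Big\langle\Phi\mathcal G\,\theta(\Phi\mathcal G)\Big(v\cdot\theta v-\frac Y{qN}\Big)^2\Big\rangle^{1/2}\le C_MKt+\frac2{\sqrt{qN}}.\tag{19}$$
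For the last term we dropped condition 2 from both events and used the binomial variance. This is legitimate because $\Phi\,\theta\Phi$ does not involve row 0. The bound is uniform in $L$, so it also bounds $[F]_S$ in $\mu$. By (6), its square root bounds $[F^{1/2}]_B$.

On $\mathcal G$, the time average of $\chi_mu$ differs from $\bar v$ by at most $Kt$. Averaging (16) over time and collecting the errors, we find
$$[\,|D_1(0;\bar\alpha)|\,]_B\le\frac CM+\frac{C_M}K+C_M\Big(Kt+\frac{t^{-M}}{\sqrt N}\Big)^{1/2}+C_M\,\delta(b,J),$$
provided $Kt\le1$. Choose $M$ large, then $K$ large, $t$ small, $N$ large and finally $J$ large. This proves (15).

### B. Equal-time stiffness

From now on $\alpha$ denotes the field at time 0, and $\alpha_\tau$ the field at time $\tau$. With $dg(x\to x')=g_{x'}-g_x$, define
$$\gamma_\tau=\alpha_\tau-\alpha-dg(\tau).$$
This is a bond field of range 2. Its increments at $c$ vanish outside $\mathcal D_{B(c,2)}$. They are bounded by $C$ times one plus the number of flips in $B(c,1)$. Equations (11) and (13), with Cauchy–Schwarz, give
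$$\|D_j(c;\gamma_\tau)\|_{32,B(c,2)}\le C_b\,\delta^{1/64}.$$

Now write $\alpha=\bar\alpha-b^{-1}\int_0^b(\gamma_\tau+dg(\tau))\,d\tau$. Apply (10) to $\bar\alpha$ and $\gamma_\tau$. For $dg$, sum by parts and apply (12). It follows that for every $\varepsilon>0$ there are $b,R,J_0$ such that
$$\Big\|\sum_cf(c)D_i(c;\alpha)\Big\|_{2,B}\le\varepsilon|f|_2+C\sqrt b\,|\nabla_if|_2\tag{20}$$
for $\beta\ge b$ and $J\ge J_0$. Here $\nabla_if(c)=f(c+n_i)-f(c)$, and $B$ contains the $R$-neighbourhood of the support of $f$.

Let $\mathcal R_\ell=\{an_1+a'n_2:\ a,a'=0,\dots,\ell-1\}$. For a bond field $\gamma$ define the block increment
$$X_{\ell,i}(z;\gamma)=\ell^{-2}\sum_{x\in z+\mathcal R_\ell}\ \sum_{k=0}^{\ell-1}D_i(x+kn_i-e_{i+2};\gamma).\tag{21}$$
For a gradient, this is the difference of the mean heights of the blocks at $z+\ell n_i$ and $z$. Its coefficients are supported in $B(z,4\ell)$ and obey $|f|\le1/\ell$, $|f|_2\le C$ and $|\nabla_if|_2\le2/\ell$. Hence
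$$\|X_{\ell,i}(z;\alpha)\|_{2,B(z,5\ell)}\le C\varepsilon\qquad(\ell\ge\ell_0),\tag{22}$$
where $\ell_0$ is a multiple of $10^5$ exceeding $R$ and $\sqrt b/\varepsilon$.

### C. Removing neutral clusters

Put $\Lambda=10^5$ and $\ell_n=\ell_0\Lambda^n$. Let $V_0$ be the set of defects at time 0, located at their centres. An *$n$-island* is a nonempty subset of $V_n$ with diameter at most $\ell_n$, lying more than $50\ell_n$ from the rest of $V_n$. It is *neutral* if it has equally many up and down triangles. We obtain $V_{n+1}$ by deleting all neutral $n$-islands. Whether a triangle belongs to $V_n$ is decided by the spins within distance
$$1+51\sum_{j<n}\ell_j\le\ell_n/1000 .$$

For a neutral $n$-island $I$, let $\Omega_I$ be the smallest intersection of three lattice strips containing its triangles. Consider antisymmetric functions on the interior bonds of $\Omega_I$ whose circulation cancels that of $\alpha$ on $I$ and vanishes elsewhere. Joining opposite vortices in pairs by dual paths gives one with Euclidean norm at most $C\ell_n^3$. Let $\zeta_I$ be the unique one of least norm.

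The sum $\zeta_n$ of the $\zeta_I$ over all neutral $n$-islands is a bond field of range $60\ell_n$, invariant under spin reversal. The renormalised field
$$\alpha^{(n)}=\alpha+\sum_{j<n}\zeta_j$$
has vortices exactly on $V_n$.

Let $E_n(z)$ be the event that $V_n$ meets $B(z,\ell_n/100)$. The running vortex fugacity and height fluctuation are
$$p_n=[E_n(z)]_{B(z,\ell_n/20)},\qquad\varepsilon_n=\max_i\|X_{\ell_n,i}(z;\alpha^{(n)})\|_{2,B(z,5\ell_n)}.$$
An increment of $\zeta_n$ is bounded by $C\ell_n^3$. It vanishes unless $V_n$ comes within $2\ell_n$ of it, an event of chessboard norm at most $Cp_n$. Thus (10) gives
$$\Big\|\sum_cf(c)D_i(c;\zeta_n)\Big\|_{2,B}\le C\ell_n^4\,p_n^{1/32}\,|f|_2\tag{23}$$
whenever $B$ contains the $60\ell_n$-neighbourhood of the support of $f$.

### D. The flow

The analogue of the KT recursion relations is
$$\varepsilon_n\le C\varepsilon+C\sum_{j<n}\ell_j^4p_j^{1/32},\qquad p_{n+1}\le Cp_n(p_n+\varepsilon_n^2).\tag{24}$$
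The first inequality follows from (22) and (23).

For the second, suppose $E_{n+1}(0)$ occurs because of a defect $\Delta\in V_{n+1}$. Use a triangular grid of spacing $\ell_n/100$, and choose a grid point $z$ within that distance of $\Delta$. Then $E_n(z)$ occurs, and there are two cases.

(i) Some point of $V_n$ has distance from $\Delta$ in the interval $(\ell_n/2,\,51\ell_n]$. Then $E_n(z')$ also occurs at a nearby grid point with $|z-z'|\ge\ell_n/5$. By (7), the joint event has norm at most $p_n^2$.

(ii) There is no such point. Then $\Delta$ lies in an $n$-island, which is charged because $\Delta$ has survived. Consider the triangular loop with corners $z+40\ell_ne_j$. It consists of 120 segments, each of $\ell_n$ steps along some $n_i$. Every translate of the loop by a vector in $\mathcal R_{\ell_n}$ encloses the island and no other point of $V_n$.

Averaging over these translates shows that 120 block increments of $\alpha^{(n)}$ add up to a nonzero multiple of 6. One of them has modulus at least $1/20$, and its base point lies between $20\ell_n$ and $40\ell_n$ from $z$. By (7) with $\rho=5\ell_n$ and Markov's inequality, this event together with $E_n(z)$ has norm at most $400\,p_n\varepsilon_n^2$.

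All the balls used lie in $B(0,\ell_{n+1}/40)$, as (7) requires. The number of choices of grid points and segments is a numerical constant. Summing over them proves (24).

Fix $P\ge160$ and a small $\varepsilon$, which determines $b$ and $\ell_0$. Choose $\delta_0\le\varepsilon^2$ so small that
$$\sum_{j\ge0}\ell_j^4\,(\delta_0\Lambda^{-Pj})^{1/32}\le\varepsilon .$$
By (13), $p_0\le\delta_0$ for all large $J$. If $p_j\le\delta_0\Lambda^{-Pj}$ for all $j\le n$, then (24) gives $\varepsilon_n\le C\varepsilon$ and $p_{n+1}\le C\varepsilon^2p_n$. These constants are numerical, so the induction closes if $\varepsilon$ was chosen with $C\varepsilon^2\le\Lambda^{-P}$. We conclude that
$$p_n\le\delta_0\Lambda^{-Pn},\qquad\sum_n\ell_n^4\,p_n^{1/32}\le\varepsilon,\tag{25}$$
uniformly in $\beta\ge b$ and in all sufficiently large $J$.

## V. RESULTS

We restore $\Gamma$. The conditions on $\beta\Gamma$ and $J/\Gamma$ define the wedge announced in the Introduction.

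**Theorem.** *For every $\eta>0$ and $P\ge160$ there is $c_0>0$ with the following property. Let $0<\Gamma\le c_0J$ and $0<T\le c_0\Gamma$. Then the model (1) is not paramagnetic. More precisely, every cylinder limit $\mu$ either breaks the threefold rotation symmetry or satisfies (a)–(d).*

*(a) Almost surely, the defects at a fixed time are partitioned into finite neutral islands. A given triangle belongs to an island of diameter greater than $r$ with probability $O(r^{-P})$.*

*(b) There is a single-valued renormalised height $h$, with gradient $\alpha^{(\infty)}=\alpha+\sum_n\zeta_n$. At each site, $e^{i\pi h(x)/3}=\sigma_xe^{iQ\cdot x}$ with probability at least $1-\eta$. For $x\neq0$,*
$$\langle(h(x)-h(0))^2\rangle\le C_{\eta,P}+\eta\ln|x|.\tag{26}$$

*(c) For every $\ell\ge\ell_0$ there is a function $\Psi_\ell(z)$ of the equal-time spins in $B(z,3\ell)$, of modulus one, such that*
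$$\langle\Psi_\ell(z)\rangle=0,\qquad\operatorname{Re}\big\langle\Psi_\ell(z)^*\,\Psi_\ell(z+5\ell n_1)\big\rangle\ge1-\eta.\tag{27}$$

*(d) If the variance in (26) is bounded, $\mu$ is clock ordered: it is a mixture of six mutually singular Gibbs states of $\sqrt3\times\sqrt3$ periodicity, permuted by translations and spin reversal. Otherwise $\mu$ is critical: the two-point function of $\alpha^{(\infty)}$ is not $O(|x|^{-2-s})$ for any $s>0$.*

We derive these statements from (25), taking $\eta<1$ and $\varepsilon$ small in terms of $\eta$ and $P$.

### A. Bound vortices and the height field

A given triangle belongs to $V_n$ with probability at most $p_n$. Every defect is therefore eventually removed. One whose island has diameter greater than $\ell_n$ belongs to $V_{n+1}$, so (25) gives (a).

For a neutral island $I$, let $\phi_I(x)$ be the sum of $\zeta_I$ along a path from outside $\Omega_I$ to $x$. All circulations of $\zeta_I$ are multiples of 6. Hence $\phi_I$ is well defined modulo 6, and it vanishes outside $\Omega_I$. Define
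$$\psi^{(n)}_x=\psi_x\prod_Ie^{i\pi\phi_I(x)/3},$$
with the product over neutral islands of levels below $n$. This variable is odd under spin reversal and obeys (3) with $\alpha^{(n)}$ in place of $\alpha$.

A site lies in some $\Omega_I$ of level $n$ with probability at most $Cp_n$. By the Borel–Cantelli lemma, $\psi^{(n)}$ and $\alpha^{(n)}$ are locally constant in $n$ from some level on. The fields $\alpha^{(n)}$ also converge in mean square, since $\sum_n\ell_n^3p_n^{1/2}<\infty$.

The limit $\alpha^{(\infty)}$ has no circulation. It is the gradient of a height $h$, which we normalise by $e^{i\pi h/3}=\psi^{(\infty)}$. At a given site, $\psi^{(\infty)}\ne\psi$ with probability at most $C\delta_0$.

To bound the variance, it suffices to take $x=an_1+a'n_2$, since other sites are one bond away from such a point. Let $h_\ell(z)$ be the mean of $h$ on $z+\mathcal R_\ell$. Choose a power of two $\ell$ with $|a|,|a'|\le\ell\le C|x|$. Express $h(x)-h(0)$ as $h_\ell(x)-h_\ell(0)$ plus telescoping sums of $h_{2^{k+1}}-h_{2^k}$ at $0$ and $x$.

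A block of size $2^{k+1}$ consists of four blocks of size $2^k$. As in (21), each term of scale $2^k$ therefore has the form $\sum_{i,c}f_i(c)D_i(c;\alpha^{(\infty)})$, with $|f_i|\le C2^{-k}$ and $|\nabla_if_i|_2\le C2^{-k}$. Its support lies within $C2^k$ of $0$ or $x$.

The total coefficients are thus at most $C/(1+\operatorname{dist}(c,\{0,x\}))$ and vanish beyond distance $C|x|$. They satisfy $|f_i|_2^2\le C\ln|x|$ and $|\nabla_if_i|_2\le C$. Equations (20), (23) and (25) bound the variance by $C\varepsilon^2\ln|x|+Cb$. This proves (b).

### B. Phase coherence and the transition

Choose $n$ with $\ell_n\le\ell<\ell_{n+1}$, and define the block order parameter
$$\Psi_\ell(z)=\psi^{(n)}_z\exp\Big(\frac{i\pi}{3\ell^2}\sum_{x\in z+\mathcal R_\ell}\alpha^{(n)}(z\rightsquigarrow x)\Big).$$
Here $\alpha^{(n)}(z\rightsquigarrow x)$ is the sum along a fixed shortest path. This function depends only on the spins in $B(z,3\ell)$. It is odd under spin reversal, so its mean is zero.

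Except with probability $Cp_n$, the set $V_n$ misses $B(z,20\ell)$. In that case
$$\frac{\Psi_\ell(z+5\ell n_1)}{\Psi_\ell(z)}=\exp\Big(\frac{i\pi}3\sum_{k=0}^4X_{\ell,1}(z+k\ell n_1;\alpha^{(n)})\Big).$$
By (22), (23) and (25), the phase on the right has mean square at most $C\varepsilon^2$. This proves (c).

The two observables in (27) have supports of size $O(\ell^2)$, separated by at least $4\ell$. Their covariance stays close to one as $\ell\to\infty$, which excludes exponential clustering. If instead $\mu$ breaks rotation symmetry, uniqueness fails. In neither case is the system paramagnetic.

Let $T_c$ be the temperature above which the system is always paramagnetic. We have shown that
$$c_0\Gamma\le T_c\le CJ\qquad(0<\Gamma\le c_0J).\tag{28}$$

### C. Clock order or criticality

Suppose the variance in (26) is bounded. Translations $\mathsf T_x$ act unitarily on the real square-integrable functions that are even under spin reversal. The maps $w\mapsto\mathsf T_xw-(h(x)-h(0))$ form a group of affine isometries of this Hilbert space, with a bounded orbit. The centre of the smallest ball containing that orbit is a fixed point $w$.

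Hence $h(x)-\mathsf T_xw$ is independent of $x$, and so is
$$\Psi=\exp\big(i\pi(h(x)-\mathsf T_xw)/3\big).$$
This variable has modulus one and changes sign under spin reversal. A unit translation multiplies it by a nontrivial cube root of unity.

Divide the circle into six equal half-open arcs. The events that $\Psi$ lies in each arc are invariant under translations by the $n_i$. They are permuted transitively by unit translations and spin reversal. Conditioning on such invariant events preserves the Gibbs property [17], which gives the six states of (d).

Suppose next that the two-point function of $\alpha^{(\infty)}$ is $O(|x|^{-2-s})$ for some $0<s<1$. The mean of this field vanishes, by rotation invariance and the absence of circulation. The structure factors $\mathcal S_j(k)$ of its components along $e_j$ are then Hölder continuous with exponent $s/2$.

Put $\lambda_j(k)=|e^{ik\cdot e_j}-1|^2$. Since the field is a gradient, $\lambda_2\mathcal S_1=\lambda_1\mathcal S_2$. Approaching $k=0$ along the lines $\lambda_j=0$ shows that $\mathcal S_1(0)=\mathcal S_2(0)=0$. Integrating over the Brillouin zone with normalised measure, we obtain
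$$\langle(h(x)-h(0))^2\rangle=\int|e^{ik\cdot x}-1|^2\,\frac{\mathcal S_1+\mathcal S_2}{\lambda_1+\lambda_2}\,d^2k\le\text{const}\int|k|^{s/2-2}\,d^2k .$$
The right side is finite and independent of $x$. Unbounded variance therefore excludes such decay, which completes the proof of (d).

## VI. CONCLUSION

An arbitrarily weak transverse field gives the triangular Ising antiferromagnet a phase transition at a temperature of at least $c_0\Gamma$. The non-paramagnetic region found in the simulations of Ref. [3] thus exists in the thermodynamic limit, and it contains a wedge emerging from the classical point. The derivation starts from the microscopic Hamiltonian. Tunnelling makes the height stiff over a fixed interval of imaginary time, and the recursion (24) carries that stiffness to all length scales.

Parts of the numerical phase diagram remain unproved. Our constant $c_0$ is far smaller than the measured slopes. We have not excluded the alternative of broken rotation symmetry, which the simulations do not report. We also do not decide between the two cases of (d), so the existence of two separate transitions and the $(+0-)$ pattern are not established. Finally, (27) concerns a block order parameter and gives no lower bound on the two-spin correlation function.

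The recursion (24) uses only the three families of mirrors, rare vortices and the stiffness bound (22). It should therefore apply to other frustrated models with an emergent $XY$ symmetry.
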